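# The phase diagram of critical spatial Gibbs random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial Gibbs random graphs, introduced by Mourrat and Valesin, balance the average graph distance between $N$ points of a line against the cost of long edges. In the critical case, where the cost of an edge is its length, the exponent of the average distance was conjectured to be a staircase function of the interaction strength. We show that the conjecture holds for the diameter and fails for every $\ell^p$ average with $p<\infty$. In the true exponent some of the jumps, and all of them when $p=1$, are replaced by linear pieces. We determine the average distance up to a multiplicative constant at all but two points of the parameter space.

MSC 2010: 82C22; 05C80.

Keywords: spatial random graph, Gibbs measure, phase transition, large deviations.

## 1. Introduction

A network built in physical space needs long connections to be efficient, and these are the expensive ones. Mourrat and Valesin [7] proposed a random graph model for this conflict and showed that it spontaneously produces hierarchies of edges. They identified the growth exponent of distances, except on part of a critical regime, for which they made a conjecture. The purpose of this paper is to settle that conjecture.

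Let $V_N=\{0,\dots,N-1\}$. We consider graphs $g$ on $V_N$ that contain all the *ground edges* $\{x,x+1\}$, and write $\mathsf d$ for the graph distance. The *cost* $\mathcal C(g)$ is the sum of the lengths $|e|$ of the other edges, where $|\{x,y\}|=|x-y|$. For $p\in[1,\infty]$, the $\ell^p$-*average path length* is
$$
\mathcal H_p(g)=\Big(\frac1{N^2}\sum_{x,y\in V_N}\mathsf d(x,y)^p\Big)^{1/p},
$$
with $\mathcal H_\infty$ the diameter. Under the *reference measure* $\mathbb P$, edges are independent, and an edge of length $\ell$ is present with probability $\pi(\ell)$, where $\pi(1)=1$ and $\pi(\ell)=e^{-\ell}$ for $\ell\ge2$. For $b\in\mathbb R$, the Gibbs measure is
$$
\mathbb P^{b,p}[g]=Z^{-1}\exp\big(-N^b\mathcal H_p(g)\big)\,\mathbb P[g],\qquad Z=\mathbb E\big[\exp(-N^b\mathcal H_p)\big].
$$

This is the case $\gamma=1$ of [7], where the edge probabilities are $\exp(-\ell^\gamma)$. For $\gamma\ne1$, the exponent of $\mathcal H_p$ is known for all $b$ and does not depend on $p$ [7, Theorem 1.1]. For $\gamma=1$, [7, Theorem 1.2] states that $\log\mathcal H_p/\log N\to\frac1{k+1}$ in probability when
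$$
\frac{k-1}k+h(k,p)<b<\frac k{k+1}.
$$
Here $h(k,p)=\frac{2p-(p-1)k}{k(k+1)(k+2p)}\vee0$ for finite $p$, and $h(k,\infty)=\frac14\mathbf 1_{k=1}$. It is conjectured in [7, Remark 1.3] that $h$ can be replaced by $0$.

We write $\mathcal H_p\asymp a_N$ if there is $K<\infty$ such that $\mathbb P^{b,p}[a_N/K\le\mathcal H_p\le Ka_N]\to1$. Our first main result is the following.

**Theorem 1.1.** *Let $p\in[1,\infty]$.*

(1) *If $k\ge1$ is an integer and $\frac{k-1}k<b<\frac k{k+1}$, then $\mathcal H_p\asymp N^{\alpha(b,p)}$, where*
$$
\alpha(b,p)=\begin{cases}\dfrac1{k+1}\vee\dfrac{k-b(k+p)}{k+p-kp}&\text{if }\frac1k+\frac1p>1,\\[3mm]\dfrac1{k+1}&\text{otherwise.}\end{cases}
$$

(2) *We have $\mathcal H_p\asymp N$ if $b\le0$, $\mathcal H_p\asymp\log N$ if $b=1$, and $\mathcal H_p\asymp1$ if $b>1$.*

The optimal replacement for $h(k,p)$ is therefore
$$
\frac{k+p-kp}{k(k+1)(k+p)}\vee0\quad(p<\infty),\qquad 0\quad(p=\infty).
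$$
The conjecture is true for $p=\infty$. It is false for every finite $p$: for instance, the exponent is $1-(p+1)b$ when $0<b<\frac1{2(p+1)}$. The exponent jumps at $b=\frac{k-1}k$ exactly when $\frac1k+\frac1p\le1$. In particular, for $p=1$ it is a continuous function of $b$.

The mechanism is as follows. Covering $V_N$ with $k$ layers of edges costs $kN$ and brings distances down to $N^{1/(k+1)}$. When $p<\infty$, one may economize on a stretch of length $m$ at one end of $V_N$ by giving it only $k-1$ layers. This saves $m$, and contributes about $m^{1/k}(m/N)^{1/p}$ to $\mathcal H_p$. If $\frac1k+\frac1p>1$, this contribution is superlinear in $m$, so an intermediate value of $m$ can be optimal. We prove that no strategy does better. For $p<\infty$ and $CN^{1/(k+1)}\le H\le N^{1/k}$, we show that
$$
c\,(NH^p)^{\frac k{k+p}}\le kN+\log\mathbb P[\mathcal H_p\le H]\le C\,(NH^p)^{\frac k{k+p}}.\tag{1.1}
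$$

Our second main result concerns the remaining values of $b$, which the conjecture does not address. There, two phases may have energies of the same order, and constants decide between them.

**Theorem 1.2.** *Let $k\ge2$ be an integer and $b=\frac{k-1}k$. There is $p_k\in[\frac k{k-1},\infty)$ such that*
$$
\mathcal H_p\asymp N^{1/k}\ \text{ if }1\le p<p_k,\qquad \mathcal H_p\asymp N^{1/(k+1)}\ \text{ if }p_k<p\le\infty.
$$
*If $k\ge4$, then $p_k=\frac k{k-1}$ and the second alternative also holds at $p=p_k$. The numbers $p_2$ and $p_3$ are given by the variational formula (3.7), and $p_2>2$.*

**Remark 1.3.** We do not determine the order of $\mathcal H_p$ at the two points $(b,p)=(\frac12,p_2)$ and $(\frac23,p_3)$. There we only prove that it lies between the two alternatives. Every other pair $(b,p)$ is covered.

We now mention related work. Endo and Valesin [5] studied local limits of the model and recorded the gap in the critical case as open. Cerqueira and Garcia [3] considered a different model on $\mathbb Z^2$. The layered graphs used below come from [7]. So does the idea of exposing layers one at a time by following paths out of an interval. In [7] this is done deterministically, and the entropy is paid for afterwards. We instead run the recursion on Laplace transforms, which is what makes (1.1) sharp.

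On the deterministic side, the trade-off between depth and total length of trees on a line was studied by Agarwal, Wang and Yin [1], and determined up to constants by Dinitz, Elkin and Solomon [4]. The tree estimate we use for $b=1$ is a case of their result, for which we include a short proof. A polynomial bound on the size of a graph of bounded cutwidth in terms of its diameter appears in [2, Lemma 4.13].

**Organization of the paper.** Section 2 contains the proofs of (1.1) and Theorem 1.1. Section 3 contains the proof of Theorem 1.2.

**Terminology.** Constants $c,C>0$ may change from line to line and depend on fixed parameters, but not on $N$ or $H$. We always take $N$ large. "With high probability" refers to $\mathbb P^{b,p}$. We write $\|\cdot\|_p$ for the $L^p$ norm under the uniform probability on $V_N$ or $V_N^2$. The *gaps* of a set $A\subseteq V_N$ are the maximal integer intervals of $V_N\setminus A$.

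## 2. Away from the transition points

For $k\ge1$ and $p<\infty$, set
$$
\theta=\frac{kp}{k+p},\qquad m(H)=(NH^p)^{\frac k{k+p}}=N\big(H/N^{1/k}\big)^\theta .
$$
Note that $\theta<1$ if and only if $\frac1k+\frac1p>1$. Since $\mathbb E[e^{\mathcal C/2}]\le\exp(N\sum_{\ell\ge2}e^{-\ell/2})\le e^N$, we also have
$$
\mathbb P[\mathcal C\ge y]\le e^{N-y/2}.\tag{2.1}
$$

### 2.1. Lower bounds

**Proposition 2.1.** *Let $k\ge1$.*

(1) $\mathbb P[\mathcal H_\infty\le CN^{1/(k+1)}]\ge e^{-kN}$.

(2) *If $p<\infty$ and $CN^{1/(k+1)}\le H\le N^{1/k}$, then $\mathbb P[\mathcal H_p\le H]\ge\exp(-kN+c\,m(H))$.*

*Proof.* To put $j\ge0$ layers on $\{0,\dots,L-1\}$, let $B=\lceil L^{1/(j+1)}\rceil$ and join consecutive multiples of $B^i$ for $i=1,\dots,j$. The cost is at most $jL$. By expansion in base $B$, every vertex is within distance $(j+1)L^{1/(j+1)}$ of $0$. A set of edges of cost $y$ is present with probability $e^{-y}$, so (1) follows.

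For (2), let $M=\lceil c\,m(H)\rceil<N$. Put $k-1$ layers on $\{0,\dots,M-1\}$ and $k$ layers on $\{M,\dots,N-1\}$. The cost is at most $kN-M$, and
$$
\mathsf d(x,M)\le C'N^{1/(k+1)}+C'M^{1/k}\mathbf 1_{x<M}.
$$
Hence
$$
\mathcal H_p\le2\|\mathsf d(\cdot,M)\|_p\le2C'N^{1/(k+1)}+2C'(2c)^{1/\theta}H.
$$
This is at most $H$ for $c$ small and $C$ large. ∎

### 2.2. Upper bounds

**Proposition 2.2.** *Let $k\ge1$ and $p<\infty$. For every $H\ge1$,*
$$
\mathbb P[\mathcal H_p\le H]\le\exp(-kN+C\,m(H)).
$$

We use a directed graph on $\mathbb Z$, in which each arc $y\to x$ is present independently with probability $\pi(|x-y|)$. We call $y$ the tail and $x$ the head of the arc. For a finite interval $I$ and $x\in I$, let $D_I(x)$ be the least number of arcs in a directed path from $\mathbb Z\setminus I$ to $x$. It depends only on arcs with head in $I$.

For a nondecreasing $f:\{1,2,\dots\}\to[0,\infty)$ and integers $s,j\ge0$, define
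$$
W_s(I)=\exp\Big(-\sum_{x\in I}f(s+D_I(x))\Big),\qquad z_s(L)=\mathbb E\big[W_s(\{1,\dots,L\})\big],
$$
$$
a_j(s)=\max_{0\le L\le N}\big(jL+\log z_s(L)\big).
$$
Then $a_j(s)$ is nonnegative and nonincreasing in $s$, and it vanishes if $f(s+1)\ge j$. We write $a_j^f$ when $f$ needs to be displayed.

**Lemma 2.3 (decoupling the gaps).** *Let $\varnothing\ne A\subseteq V_N$, and let a function $f_I$ as above be given for each gap $I$ of $A$. For every $j$,*
$$
\mathbb E\exp\Big(-\sum_I\sum_{x\in I}f_I(\mathsf d(x,A))\Big)\le\exp\Big(-j(N-|A|)+\sum_Ia_j^{f_I}(0)\Big).
$$

*Proof.* Explore the successive spheres around $A$. Given the exploration up to a sphere $S$, each unexplored $x$ joins the next sphere independently, with probability $1-\prod_{y\in S}(1-\pi(|x-y|))$. The same is true in the directed graph restricted to $V_N$. The distances from $A$ therefore have the same joint law in the two models. The directed distance from $A$ to $x\in I$ is at least $D_I(x)$, and the families $D_I$ are independent for different gaps. ∎

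Define $\lambda(\mu)=1-\mu-\log\mu$ for $0<\mu\le1$, and $\lambda(\mu)=0$ for $\mu\ge1$.

**Lemma 2.4 (one step of the recursion).** *If $f>0$, then for $s\ge0$ and $j\ge2$,*
$$
a_1(s)\le a_1(s+1)+2\lambda(f(s+1)),\tag{2.2}
$$
$$
a_j(s)\le\max\{a_j(s+1),a_{j-1}(s)\}+2a_{j-1}(s)+C_j\log N.\tag{2.3}
$$

*Proof.* Let $I=\{1,\dots,L\}$ with $1\le L\le N$. Let $u$ be the largest vertex of $I$ receiving an arc from the left of $I$. Let $u'$ be the smallest one receiving an arc from the right of $I$. The variables $\xi=u$ and $\xi'=L+1-u'$ are independent and have the same law. For $i\ge1$,
$$
\mathbb P[\xi\ge1+i]\le\sum_{x\ge1+i}\sum_{y\le0}e^{y-x}=c_0e^{-i},\qquad c_0=\frac e{(e-1)^2}<0.921.\tag{2.4}
$$
Thus $\xi-1$ is stochastically dominated by a standard exponential variable. It follows that $\mathbb E[e^{(1-\mu)\xi}]\le e^{\lambda(\mu)}$ for $0<\mu\le1$. Also, (2.4) and $\xi\le N$ give $\mathbb E[e^\xi]\le eN$.

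Removing $u$ and $u'$ splits $I$ into at most three intervals $J$, on each of which $D_I\ge D_J$. If $u<u'$, the middle interval has $L-\xi-\xi'$ points and receives no arc from outside $I$. On that interval, $D_I\ge1+D_J$.

Conditionally on $(u,u')$, the arcs with heads in these intervals are independent, and each either keeps its law or is absent. Since $W_s(J)$ is increasing in the set of arcs, we can bound conditional expectations by products of the functions $z$.

For (2.2), we may assume $\mu=f(s+1)<1$. If $u<u'$, the conditional expectation of $W_s(I)$ is at most $e^{-\mu(\xi+\xi')}z_{s+1}(L-\xi-\xi')$. If $u\ge u'$, then $\xi+\xi'>L$ and $W_s(I)\le e^{-\mu L}$. Both bounds are at most
$$
\exp\big(-L+(1-\mu)(\xi+\xi')+a_1(s+1)\big).
$$
Taking expectations gives (2.2).

For (2.3), if $u<u'$, the conditional expectation is at most
$$
z_s(\xi-1)\,z_s(\xi'-1)\,z_{s+1}(L-\xi-\xi')\le e^{-jL+\xi+\xi'+2j+2a_{j-1}(s)+a_j(s+1)}.
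$$
If $u\ge u'$, it is at most
$$
e^{-(j-1)(L-2)+3a_{j-1}(s)}\le e^{-jL+\xi+\xi'+2j+3a_{j-1}(s)}.
$$
We conclude using $\mathbb E[e^{\xi+\xi'}]\le(eN)^2$. ∎

Let $\rho_j(r)=2^jr^{j-1}/(j-1)!$.

**Lemma 2.5 (solving the recursion).** *Let $j,T\ge1$, and let $f>0$ satisfy $f(T+1)\ge j$. Suppose that, for some $w$ with values in $[0,C_0\log N]$,*
$$
a_1(s)\le2\sum_{s<r\le T}w(r)+C_0\log N\qquad(0\le s\le T).\tag{2.5}
$$
*Then*
$$
a_j(0)\le\sum_{r=1}^T\rho_j(r)w(r)+CT^{j-1}\log N,
$$
*with $C$ depending only on $j$ and $C_0$. If $\lambda(f(1))\le C_0\log N$, one can take $w=\lambda\circ f$.*

*Proof.* The last statement follows by iterating (2.2). For $2\le i\le j$ we have $a_i(T)=0$. Downward induction on $s$ in (2.3) gives
$$
a_i(s)\le a_{i-1}(s)+2\sum_{s'=s}^{T-1}a_{i-1}(s')+CT\log N.
$$
For $n\le T$ we have $2\sum_{y=1}^n\rho_{i-1}(y)\le\rho_i(n)+CT^{i-2}$. Induction on $i$, starting from (2.5), then yields
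$$
a_i(s)\le\sum_{s<r\le T}\rho_i(r-s)w(r)+CT^{i-1}\log N.\qquad∎
$$

*Proof of Proposition 2.2.* Let $R=(NH^p)^{1/(k+p)}\ge N^{1/(k+p)}$, so that $R^k=m(H)$. We may assume $R^k\le kN$. Take $f(r)=(r/R)^p$ and $T=\lceil kR\rceil$. Since
$$
\sum_r\lambda(f(r))\le R\int_0^1\lambda(y^p)\,dy\le CR,
$$
Lemma 2.5 gives $a_k(0)\le CR^k$.

If $\mathcal H_p\le H$, some vertex $o$ satisfies $\sum_{x\ne o}f(\mathsf d(o,x))\le NH^p/R^p=R^k$. By Markov's inequality and Lemma 2.3 with $A=\{o\}$,
$$
\mathbb P[\mathcal H_p\le H]\le N\exp\big(R^k-k(N-1)+2a_k(0)\big)\le\exp(-kN+CR^k).\qquad∎
$$

### 2.3. Conclusion

**Lemma 2.6.** *Let $k\ge1$, $0\le b<\frac k{k+1}$ and $p\in[1,\infty]$.*

(1) *With high probability, $\mathcal H_p\ge cN^{1/(k+1)}$.*

(2) *Let $H_N\ge N^{1/(k+1)}$, and suppose that for some fixed $\eta>0$,*
$$
\mathbb P[\mathcal H_p\le H]\le\exp\big(-kN+(1-\eta)N^bH\big)\qquad\text{for all }H\ge H_N.\tag{2.6}
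$$
*Then $\mathcal H_p\le CH_N$ with high probability.*

*Proof.* By Proposition 2.1(1),
$$
Z\ge\exp\big(-kN-CN^{b+1/(k+1)}\big)=e^{-kN-o(N)}.
$$
Proposition 2.2, applied with $k+1$ in place of $k$, gives $\mathbb P[\mathcal H_1\le cN^{1/(k+1)}]\le e^{-kN-N/2}$ for small $c$. Since $\mathcal H_1\le\mathcal H_p$, this proves (1).

For (2), and integers $n\ge H_N$,
$$
\mathbb P^{b,p}[n-1<\mathcal H_p\le n]\le\exp\big(-N^b(\eta n-1-CH_N)\big).
$$
The sum over $n\ge KH_N$ tends to zero if $K$ is large. ∎

Note that if (2.6) holds for some $p$, it holds for every larger $p$.

*Proof of Theorem 1.1(1).* Suppose first that $p<\infty$ and $\theta<1$. In this case we also allow $b=\frac{k-1}k$. Set
$$
\alpha'=\frac{k-b(k+p)}{k+p-kp}\le\frac1k,\qquad\text{so that}\qquad m(yN^{\alpha'})=y^\theta N^{b+\alpha'}.
$$
By Proposition 2.2, (2.6) holds with $\eta=\frac12$ and $H_N=KN^{\alpha'\vee1/(k+1)}$, for $K$ large. Lemma 2.6 gives the upper bound, and also the lower bound when $\alpha'\le\frac1{k+1}$.

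If $\alpha'>\frac1{k+1}$, Proposition 2.1(2) with $H=yN^{\alpha'}$ and a small fixed $y$ gives
$$
Z\ge\exp\big(-kN+(cy^\theta-y)N^{b+\alpha'}\big)\ge\exp\big(-kN+c'N^{b+\alpha'}\big).
$$
By Proposition 2.2, $\mathbb P[\mathcal H_p\le y'N^{\alpha'}]\le\exp(-kN+\frac{c'}2N^{b+\alpha'})$ for small $y'$. This proves the lower bound.

Next suppose that $p<\infty$ and $\theta\ge1$. Then $m(H)\wedge N\le N^{(k-1)/k}H$, so
$$
\mathbb P[\mathcal H_p\le H]\le\exp\big(-kN+CN^{(k-1)/k}H\big).
$$
Since $b>\frac{k-1}k$, (2.6) holds with $H_N=N^{1/(k+1)}$.

Finally, let $p=\infty$. We obtain (2.6) with $H_N=KN^{1/(k+1)}$ from a finite value $p'$. For $k\ge2$ take $p'=2$. For $k=1$ take $p'$ so large that $1-(p'+1)b\le\frac12$. ∎

*Proof of Theorem 1.1(2).* **Case $b\le0$.** Let $X$ be the number of edges of the form $\{2i,2i+2\}$ that are present. At most $x+(N-1-y)$ of them are not contained in $[x,y]$, so $\mathcal H_\infty\le N-1-X$. By Jensen's inequality, $Z\ge e^{-(1-c)N}$. By Proposition 2.2, $\mathbb P[\mathcal H_1\le c'N]\le e^{-N+cN/2}$ for small $c'$. Hence $\mathcal H_p\asymp N$.

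**Case $b>1$.** Fix $j$ with $1+1/j<b$, and let $B=\lceil N^{1/j}\rceil$. Join each $x\ge1$ to the integer obtained by setting its last nonzero digit in base $B$ to zero. The diameter is at most $2j$, and the cost is at most $jBN=o(N^b)$. So $Z\ge\exp(-(2j+1)N^b)$, and $\mathcal H_p\le2j+2$ with high probability. The lower bound $\mathcal H_p\ge1-1/N$ always holds.

**Case $b=1$.** Using $\lceil\log_2N\rceil$ layers gives $Z\ge\exp(-CN\log N)$. Hence $\mathcal H_p\le2C\log N$ with high probability. By (2.1), the lower bound follows from this claim: for each $\varepsilon>0$ there is $\delta>0$ such that
$$
\mathcal H_1\le\delta\log N\quad\Longrightarrow\quad\mathcal C\ge\frac{N\log N}{5\varepsilon}.
$$

If $\mathcal H_1\le\delta\log N$, some ball of radius $n=\lfloor2\delta\log N\rfloor$ has at least $N/2$ vertices. Grow a breadth-first tree from its center. At each stage, the vertices found so far cut $\mathbb R$ into open intervals $J$. Let $\psi(J)$ be the number of tree edges passing over $J$.

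At the next stage, the new vertices in $J$ cut it into pieces. For a given piece, let $l$ count the new vertices of $J$ to its right whose parent is to the left of $J$. Define $l'$ symmetrically. The value of $\psi$ on the piece is at least $\psi(J)+l+l'$. Moreover, $l'-l$ increases by one from each piece to the next. With $z=e^{-\varepsilon}$, each stage therefore multiplies $\sum_Jz^{\psi(J)}$ by at most $\sum_{i\in\mathbb Z}z^{|i|}$.

For small $\delta$, the sum after $n$ stages is at most $2\sqrt N$. There are then at least $N/2-1$ bounded intervals, each of length at least one. By Jensen's inequality, their average value of $\psi$ is at least $\varepsilon^{-1}\log(\sqrt N/5)$. Ground edges account for a total length of at most $N$, so the claim follows. ∎

## 3. The transition points

Throughout this section, $k\ge2$, $b=\frac{k-1}k$ and $q=\frac k{k-1}$. The case $p<q$ of Theorem 1.2 was proved in Section 2.3, since then $\theta<1$ and $\alpha'=1/k$.

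The inequality in (2.6) is trivial for $H\ge2kN^{1/k}$ and $\eta\le\frac12$. So for every $p$, with high probability,
$$
cN^{1/(k+1)}\le\mathcal H_p\le CN^{1/k}.
$$
To prove that $\mathcal H_p\asymp N^{1/(k+1)}$, it suffices to check the inequality in (2.6) for
$$
N^{1/(k+1)}\le H\le2kN^{1/k}.\tag{3.1}
$$

### 3.1. Extracting the top layer

Sharp constants require more than the distances to a single vertex. For nonempty $A\subseteq V_N$, define
$$
t(x)=|A\cap[0,x]|,\qquad r(x)=\mathsf d(x,A),\qquad\Delta_A(x,y)=|t(x)-t(y)|+r(x)+r(y).
$$
The function $t$ is constant on each gap of $A$, with different values on different gaps. One should think of $A$ as the vertex set of the top layer.

**Lemma 3.1.** *Let $p<\infty$ and $\varepsilon>0$. There is $K$ such that, for $H$ as in (3.1) and $R=(NH^p)^{1/(k+p)}$,*
$$
\mathbb P[\mathcal H_p\le H]\le e^{-(k+1)N}+e^{-N+\varepsilon R^k}\max_{1\le|A|\le KR}\mathbb P\big[\|\Delta_A\|_p\le(1+\varepsilon)H\big].
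$$

*Proof.* In the range (3.1), we have $R^k\le CN$, $H\le CR$ and $N/R^k=o(H)$. By (2.1), it suffices to consider graphs with $\mathcal H_p\le H$ and $\mathcal C\le(2k+4)N$. Fix a small $\delta>0$. In this proof, $C$ does not depend on $\delta$.

*Step 1: blocks.* Set aside $\lceil\delta R^k\rceil$ ground edges at each end of $V_N$. Split the others into consecutive groups of between $w$ and $2w$ edges, where $w=\lceil\delta^2R^k\rceil$. In each group, choose a ground edge over which the fewest edges pass.

The chosen edges cut $V_N$ into blocks $B_0,\dots,B_{M+1}$. The two end blocks have sizes in $[\delta R^k,4\delta R^k]$, and the others have size at most $5\delta^2R^k$. Let $S$ be the set of endpoints of edges joining different blocks. The total length of all edges is at most $CN$, so
$$
M+|S|\le CN/w=o(H).
$$

For $1\le i\le M$, consider paths from the left of $B_i$ to its right with all intermediate vertices in $B_i$. Let $Q_i$ be one with the least number $\tau_i\ge0$ of intermediate vertices. Put $\tau_0=\tau_{M+1}=0$ and $\tau=\sum_i\tau_i$. Let $A$ consist of $S$ and the vertices of the paths $Q_i$, and let $F$ be the set of edges of these paths. The total length of $F$ is at least $N-8\delta R^k$.

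*Step 2: distances.* Let $x\in B_i$ and $y\in B_j$ with $i<j$. A path can only leave a block through $S$. So a path from $x$ to $y$ has at least $r(x)+1$ vertices in $B_i$ and at least $r(y)+1$ in $B_j$. It also has at least $\tau_l$ vertices in each intermediate block $B_l$. Thus
$$
\mathsf d(x,y)\ge r(x)+r(y)+\sum_{i<l<j}\tau_l.\tag{3.2}
$$

Each end block contains a vertex $x$ with $\|\mathsf d(x,\cdot)\|_p^p\le NH^p/(\delta R^k)=R^p/\delta$. Applying the triangle inequality and (3.2) to these two vertices gives $\tau\le2\delta^{-1/p}R$. In particular, $|A|+|F|\le KR$ for some $K=K(\delta)$.

Let $i(x)$ be the index of the block containing $x$. By (3.2),
$$
\Delta_A(x,y)\le\mathsf d(x,y)+|S|+\tau_{i(x)}+\tau_{i(y)}+(r(x)+r(y))\mathbf 1_{i(x)=i(y)}.
$$
We have
$$
\|\tau_{i(\cdot)}\|_p^p\le5\delta^2R^k\tau^p/N\le C\delta H^p.
$$
Every block has at most $C\delta N\le N/2$ vertices, so (3.2) gives $\|r\|_p^p\le2H^p$. The last term in the bound on $\Delta_A$ therefore has norm at most $C\delta^{1/p}H$. Altogether,
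$$
\|\Delta_A\|_p\le(1+C\delta^{1/p})H.
$$

*Step 3: union bound.* There are $e^{O(R\log N)}=e^{o(R^k)}$ possible pairs $(A,F)$. A given $F$ is present with probability at most $\exp(-N+8\delta R^k+|F|)$. For fixed $A$, the function $\Delta_A$ does not depend on edges with both endpoints in $A$, so it is independent of the presence of $F$. Taking $\delta$ small completes the proof. ∎

On the half-plane $\mathbb R\times[0,\infty)$, define $\nu=\rho_{k-1}(r)\,dt\,dr$. It satisfies
$$
\nu\{|t|+r\le y\}=(2y)^k/k!.\tag{3.3}
$$

### 3.2. Case $k\ge4$

*Proof of Theorem 1.2 for $k\ge4$.* It suffices to check (2.6) for $p=q$ in the range (3.1). Here $\theta=1$, so $R^k=N^bH$. Fix $A$ as in Lemma 3.1.

We have
$$
\Delta_A(x,y)^q\ge\big(r(x)+\tfrac12|t(x)-t(y)|\big)^q+\big(r(y)+\tfrac12|t(x)-t(y)|\big)^q.
$$
If $\|\Delta_A\|_q\le(1+\varepsilon)H$, there is therefore $t_0\in\{0,\dots,|A|\}$ such that
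$$
2\sum_x\big(r(x)+\tfrac12|t(x)-t_0|\big)^q\le(1+\varepsilon)^qR^{k+q}.\tag{3.4}
$$

Fix $\sigma>0$. On the gap $I$ with $t$-value $t$, use the function
$$
f_I(r)=2\Big(\frac{r+|t-t_0|/2}{\sigma R}\Big)^q.
$$
Apply Lemma 2.5 with $j=k-1$, $T=\lceil k\sigma R\rceil$ and $w=\lambda\circ f_I$. The error terms add up to $O(R^{k-1}\log N)$. The main terms are bounded by a Riemann sum, so
$$
\sum_Ia_{k-1}^{f_I}(0)\le(\kappa\sigma^k+o(1))R^k,\qquad\kappa=\int\lambda\big(2(r+|t|/2)^q\big)\,d\nu .
$$
By (3.3), $\nu\{2(r+|t|/2)^q\le\mu\}=4\mu^{k-1}/k!$. Hence
$$
\kappa=\frac4{k!}\int_0^1(k-1)\mu^{k-2}\lambda(\mu)\,d\mu=\frac4{k!}\Big(\frac1k+\frac1{k-1}\Big).
$$

We combine (3.4), Markov's inequality, a union bound over $t_0$, and Lemmas 2.3 and 3.1. This gives
$$
\log\mathbb P[\mathcal H_q\le H]\le-kN+\big(\kappa\sigma^k+(1+\varepsilon)^q\sigma^{-q}+\varepsilon+o(1)\big)N^bH.
$$
By the arithmetic-geometric mean inequality,
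$$
\Big(\min_{\sigma>0}\,(\kappa\sigma^k+\sigma^{-q})\Big)^k=\frac{k^k\kappa}{(k-1)^{k-1}}=\frac4{k!}\Big(\frac k{k-1}\Big)^{k-1}\frac{2k-1}{k-1}.
$$
This equals $224/243$ for $k=4$, and is less than $12e/120$ for $k\ge5$. In both cases it is less than one, so (2.6) holds once $\varepsilon$ is small. ∎

### 3.3. Cases $k=2,3$: a variational problem

We now need the exact price of moving fast along short edges. Let $\pi_n(\ell)$ be the probability that $\mathsf d(0,\ell)\le n$ in the reference graph on $\{0,\dots,\ell\}$. For $v\ge0$ and $\mu\ge0$, set
$$
\phi(v)=\sup\Big\{\tfrac1n\log\big(e^\ell\pi_n(\ell)\big):n\ge1,\ 0\le\ell\le vn\Big\},\qquad\Lambda(\mu)=\sup_{v\ge0}\,(\phi(v)-\mu v).
$$

**Lemma 3.2.** *The function $\phi$ is concave and nondecreasing, with $0\le\phi(v)\le v$, and $\phi(v)=v$ on $[0,1]$. Uniformly for bounded $\ell/n$, as $n\to\infty$,*
$$
\pi_n(\ell)=\exp\big(-\ell+n\phi(\ell/n)+o(n)\big).\tag{3.5}
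$$
*Moreover $\Lambda\le\lambda$ on $(0,\infty)$, and there is $\chi<1$ such that $\phi(v)\le\chi\sqrt{2v}$ for all $v$.*

*Proof.* Monotonicity, the bounds on $\phi$ and its value on $[0,1]$ are immediate. Concatenating paths gives
$$
\pi_{n+n'}(\ell+\ell')\ge\pi_n(\ell)\pi_{n'}(\ell'),\qquad\pi_1(\ell)\ge e^{-\ell}.
$$
Repeat a nearly optimal pair in the definition of $\phi(v)$, and finish with a single edge. This shows that $e^\ell\pi_n(\ell)\ge e^{n\phi(v)-o(n)}$ for all $\ell\ge\lfloor vn\rfloor$. A further concatenation shows that $\phi$ is midpoint concave. Being monotone with $0\le\phi(v)\le v$, it is concave and continuous, and (3.5) follows.

In the reference graph on $\{0,1,\dots\}$, let $Y_0=0$, and let $Y_{s+1}$ be the largest neighbor of $[0,Y_s]$. Given the past, $Y_{s+1}-Y_s$ is determined by the unexamined edges with left endpoint in $(Y_{s-1},Y_s]$. It therefore obeys the tail bound (2.4). Since $\pi_n(\ell)\le\mathbb P[Y_n\ge\ell]$, Markov's inequality gives, for $0<\mu\le1$,
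$$
\phi(v)\le\mu v+\min\{\lambda(\mu),\lambda_*(\mu)\},\qquad\lambda_*(\mu)=\log\Big(e^{1-\mu}+c_0\frac{e^{1-\mu}-1}{e^\mu-1}\Big).
$$
In particular $\Lambda\le\lambda$, and $\phi(v)\le2+\log v$ for $v\ge1$.

Write $y=\sqrt{2v}$. The last two bounds $\phi(v)\le v$ and $\phi(v)\le2+\log v$ give $\phi(v)<y$ for $0<y<2$ and for $y\ge5$, respectively. Direct evaluation gives
$$
\lambda_*(\tfrac12)<0.95,\qquad\lambda_*(\tfrac13)<1.43,\qquad\lambda_*(\tfrac14)<1.75.
$$
For these three values of $\mu$, the inequality $\lambda_*(\mu)+\mu y^2/2<y$ holds on $[2,2.4]$, $[2.4,3.6]$ and $[3.6,5]$ respectively. By convexity it suffices to check the endpoints. Thus $\phi(v)/\sqrt{2v}<1$ on $(0,\infty)$. This ratio is continuous and tends to zero at both ends, so its supremum is less than one. ∎

Let $\mathcal V$ be the set of probability densities $v$ with respect to $\nu$ that are bounded, compactly supported and almost everywhere continuous. For independent points $(t,r)$ and $(t',r')$ with law $v\nu$, put $\Delta=|t-t'|+r+r'$. Define
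$$
\Phi(v)=\int\phi(v)\,d\nu,\qquad\mathcal D_p(v)=\mathbb E[\Delta^p]^{1/p},\qquad\beta(p)=\sup_{v\in\mathcal V}\frac{\Phi(v)}{\mathcal D_p(v)}.\tag{3.6}
$$
The function $\beta$ is nonincreasing. We will show that Theorem 1.2 holds with
$$
p_k=\sup\big(\{q\}\cup\{p\in[q,\infty):\beta(p)>1\}\big).\tag{3.7}
$$

### 3.4. Matching bounds

**Proposition 3.3.** *For $v\in\mathcal V$, $p<\infty$ and $u>\mathcal D_p(v)$,*
$$
\liminf_{N\to\infty}\frac1N\log\mathbb P[\mathcal H_p\le uN^{1/k}]\ge-k+\Phi(v).
$$

*Proof.* After a translation, $v$ is supported in $[0,K)^2$. Let $R=N^{1/k}$, $n=\lfloor\log N\rfloor$ and $W=n\lceil KR/n\rceil$.

Consider integer words $\omega=(t,z_1,\dots,z_{k-1})$ with $0\le t<W$, $0\le z_j<2W$, and $z_{k-1}$ a multiple of $n$. Put $r_\omega=\sum_j\min(z_j,2W-z_j)$. For every bounded, almost everywhere continuous $G$ supported in $[0,K)^2$, convergence of Riemann sums gives
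$$
\frac nN\sum_\omega G(t/R,r_\omega/R)\to\int G\,d\nu.\tag{3.8}
$$
We can therefore choose integers $\ell_\omega\ge0$ with sum $N-1$ such that $\ell_\omega=nv(t/R,r_\omega/R)+o(n)$ uniformly in $\omega$. Lay segments of these lengths end to end in lexicographic order, and let $x_\omega$ be their left endpoints. We impose two requirements.

- For each $j=1,\dots,k-1$, list the points $x_\omega$ for which all letters after the first $j$ vanish, followed by $N-1$. Consecutive distinct points of this list are joined by an edge.
- The two ends of each segment are joined, inside the segment, by a path of at most $n$ edges.

The edges in the first requirement cost at most $(k-1)N$. All these events are increasing, so they are positively correlated by Harris's inequality [6]. By (3.5) and (3.8), they hold simultaneously with probability at least
$$
e^{-(k-1)N}\prod_\omega\pi_n(\ell_\omega)=\exp\big(-kN+N\Phi(v)+o(N)\big).
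$$

Starting from $x_\omega$, treat $z_{k-1},\dots,z_1$ in turn. Move each letter to the nearer of $0$ and $2W$, carrying one into the preceding letter in the second case. In at most $r_\omega+k$ steps we reach the point of the top layer with index $t$ or $t+1$.

Each segment has length $O(n)$. So vertices in the segments of $\omega$ and $\omega'$ are at distance at most $|t-t'|+r_\omega+r_{\omega'}+O(n)$. By (3.8), $\mathcal H_p\le(\mathcal D_p(v)+o(1))R$. ∎

For the converse we sharpen (2.2).

**Lemma 3.4 ($n$ steps of the recursion).** *For $f>0$, $s\ge0$ and $n\ge1$,*
$$
a_1(s)\le a_1(s+n)+2n\Lambda(f(s+1))+C\log N,
$$
*where $C$ is an absolute constant.*

*Proof.* Assume $\mu=f(s+1)<1$. Let $\mathcal A_\ell$ be the event that a directed path of at most $n$ arcs leads from $(-\infty,0]$ to $[\ell,\infty)$. We may take its intermediate vertices in $[1,\ell-1]$, so $\mathcal A_\ell$ depends only on arcs with tail smaller than $\ell$.

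A single arc achieves this with probability at most $Ce^{-\ell}$. Otherwise, sum over the first and last intermediate vertices $y,y'$. The first and last arcs exist with probabilities at most $C\pi(y)$ and $C\pi(\ell-y')$. The directed distance from $y$ to $y'$ within $[1,\ell-1]$ has the same law as the undirected one, as in Lemma 2.3. Hence $\mathbb P[\mathcal A_\ell]\le C\ell^2\pi_n(\ell)$, and
$$
\Sigma:=\sum_{\ell=1}^N\mathbb P[\mathcal A_\ell]\,e^{(1-\mu)\ell}\le CN^3e^{n\Lambda(\mu)}.
$$

Let $I=\{1,\dots,L\}$. Let $u$ be the largest vertex of $I$ reachable from its left by at most $n$ arcs with heads in $I$. Define $u'$ symmetrically from the right.

If $u<u'$, then $D_I\ge n+D_J$ on the interval $J$ strictly between them. The paths to $u$ and $u'$ use only arcs with heads in $[1,u]$ and $[u',L]$ respectively, while $W_{s+n}(J)$ uses only arcs with heads in $J$. Summing over the two positions and using independence, we get
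$$
e^L\,\mathbb E[W_s(I);\,u<u']\le\Sigma^2e^{a_1(s+n)}.
$$

If $u\ge u'$, then for some $\ell\in I$ the event $\mathcal A_\ell$ occurs together with the mirror image of $\mathcal A_{L+1-\ell}$. These events involve arcs with tails on opposite sides of $\ell$, so they are independent. Since $W_s(I)\le e^{-\mu L}$, we get $e^L\,\mathbb E[W_s(I);\,u\ge u']\le\Sigma^2$. ∎

**Proposition 3.5.** *For $q\le p<\infty$ and $0<u\le2k$,*
$$
\limsup_{N\to\infty}\frac1N\log\mathbb P[\mathcal H_p\le uN^{1/k}]\le-k+\beta(p)\,u.
$$

*Proof.* Fix $\varepsilon,\delta>0$, and let $u'=(1+\varepsilon)u$. By Lemma 3.1, we need to estimate $\mathbb P[\|\Delta_A\|_p\le u'N^{1/k}]$ uniformly over $|A|\le KN^{1/k}$. Let $n=\lfloor\delta N^{1/k}\rfloor$. Choose a constant $L$ so large that $Ln>|A|$ and $(u'N^{1/k}/(Ln))^p\le\varepsilon$.

For $0\le i<L$, column $i$ consists of the vertices with $in\le t(x)<(i+1)n$. It contains at most $n$ gaps. Let $y_i$ be its size divided by $N$. For $0\le l\le L$, let $Ny_{il}$ be the number of its vertices with $r(x)>ln$.

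There are polynomially many possible arrays $(y_{il})$. Fix one that arises from a graph with $\|\Delta_A\|_p\le u'N^{1/k}$. By Markov's inequality, $\sum_iy_{iL}\le\varepsilon$.

Let $\nu_l$ be the $\nu$-measure of the cell $[i\delta,(i+1)\delta)\times(l\delta,(l+1)\delta]$. For each $i$, let $G_i$ be the maximum of $\sum_{l<L}\nu_l\phi(v_{il})$ over $v_{il}\ge0$, subject to
$$
\sum_{l\le l'<L}\nu_{l'}v_{il'}\le y_{il}\qquad(0\le l<L).
$$
The constraints are affine, and $\phi$ extends to a finite concave function on $\mathbb R$. Lagrange multipliers therefore exist [8, Theorem 28.2]. That is, there are $c_{il}\ge0$ such that, with $f_{il}=c_{i0}+\dots+c_{il}$,
$$
G_i=\sum_{l<L}\big(\nu_l\Lambda(f_{il})+c_{il}y_{il}\big).
$$

On the gaps of column $i$, use the function $f$ equal to $\varepsilon+f_{il}$ on $(ln,(l+1)n]$ for $l<L$, and to $\varepsilon+f_{i,L-1}+k$ beyond $Ln$. Iterating Lemma 3.4 at most $L$ times gives (2.5) with $T=Ln$ and $w=\Lambda\circ f\le\lambda(\varepsilon)$. Since $\Lambda$ is nonincreasing, Lemma 2.5 yields, uniformly in the array,
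$$
\sum_Ia_{k-1}^{f_I}(0)\le N\sum_{i,l<L}\nu_l\Lambda(f_{il})+o(N).
$$
When the array takes the fixed value,
$$
\sum_I\sum_{x\in I}f_I(r(x))\le N\Big(\sum_{i,l<L}c_{il}y_{il}+(k+1)\varepsilon\Big).
$$
By Lemma 2.3 and Markov's inequality, this value has probability at most
$$
\exp\Big(-(k-1)N+N\sum_iG_i+(k+1)\varepsilon N+o(N)\Big).
$$

It remains to bound $\sum_iG_i$. Give each cell the maximizing value $v_{il}$, and then increase $v_{i0}$ until column $i$ has mass $y_i$. This defines $v\in\mathcal V$ with $\Phi(v)\ge\sum_iG_i$.

The constraints express a stochastic domination within each column. They allow us to couple a point $(t,r)$ of law $v\nu$ with a uniform vertex $x$ so that
$$
|t-\delta t(x)/n|\le\delta,\qquad r\le\delta r(x)/n+\delta.
$$
Thus $\mathcal D_p(v)\le u'+5\delta$, and $\sum_iG_i\le\beta(p)(u'+5\delta)$. We conclude by Lemma 3.1, letting $\varepsilon$ and $\delta$ tend to zero. ∎

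### 3.5. Conclusion

**Lemma 3.6.** *Let $k\in\{2,3\}$.*

(1) *If $q\le p<p'<\infty$ and $\beta(p')\ge1$, then $\beta(p)>1$.*

(2) *For all large finite $p$, $\beta(p)<1$.*

*Proof.* Fix $p_0>q$. Comparing Propositions 2.2 and 3.3 gives $\Phi(v)\le C\mathcal D_{p_0}(v)^{\theta_0}$, where $\theta_0=kp_0/(k+p_0)>1$. Also $\Phi\le1$. Hence there is $c_1=c_1(p_0)>0$ such that
$$
p\ge p_0\ \text{ and }\ \Phi(v)\ge\tfrac12\mathcal D_p(v)\quad\Longrightarrow\quad\Phi(v)\ge c_1\ \text{ and }\ \mathcal D_p(v)\le2.\tag{3.9}
$$

(1) Take $p_0=p'$ and $v$ with $\Phi(v)\ge\frac12\mathcal D_{p'}(v)$. Let $u=\mathcal D_p(v)\le2$. By concavity, $\phi(v)\le(v\wedge K)+v\phi(K)/K$. Since $\phi(K)/K\to0$, we have $\int(v\wedge K)\,d\nu\ge c_1/2$ for a large constant $K$.

Given $(t',r')$ and $\eta\le1$, the set where $|\Delta-u|\le\eta$ has $\nu$-measure at most $C\eta$, by (3.3). For a small constant $\eta$, it follows that $\mathbb P[|\Delta-u|>\eta]\ge c_1/4$.

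By strict convexity, the quantity
$$
\Delta^{p'}-u^{p'}-\tfrac{p'}p\,u^{p'-p}(\Delta^p-u^p)
$$
is nonnegative. It is bounded below by a positive constant when $|\Delta-u|>\eta$ and $u\le2$. Taking expectations gives $\mathcal D_{p'}(v)^{p'}\ge u^{p'}+c$. Hence $\mathcal D_p(v)\le(1-c')\mathcal D_{p'}(v)$ uniformly over such $v$, and $\beta(p)\ge\beta(p')/(1-c')>1$.

(2) Fix $\varepsilon>0$, and take $p\ge p_0$ with $(1+\varepsilon)^{-p}<\varepsilon^2$. Let $v$ be as in (3.9), and set $u=(1+\varepsilon)\mathcal D_p(v)$. By Markov's inequality, $\mathbb P[\Delta>u]<\varepsilon^2$.

Choose $u_\pm$ with $\mathbb P[r\pm t>u_\pm]=\varepsilon$. Since $\Delta\ge(r+t)+(r'-t')$, we must have $u_++u_-\le u$. Thus all but $2\varepsilon$ of the mass lies in
$$
U=\{r+t\le u_+,\ r-t\le u_-\},
$$
and $\nu(U)\le u^k/k!$ by (3.3).

For $k=2$, Lemma 3.2 and the Cauchy–Schwarz inequality give $\int_U\phi(v)\,d\nu\le\chi u$. For $k=3$, the bounds $\phi(v)\le v$ and $\phi(v)\le\sqrt{2v}$ give $\phi(v)\le2^{1/3}v^{2/3}$. Hölder's inequality then gives $\int_U\phi(v)\,d\nu\le3^{-1/3}u$. In both cases, for some constant $\chi'<1$,
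$$
\Phi(v)\le\chi'(1+\varepsilon)\mathcal D_p(v)+2\varepsilon\Phi(v)/c_1.
$$
Taking $\varepsilon$ small proves (2). ∎

*Proof of Theorem 1.2 for $k=2,3$.* By Lemma 3.6, the number $p_k$ in (3.7) is finite. Moreover $\beta(p)>1$ for $q\le p<p_k$, and $\beta(p)<1$ for $p_k<p<\infty$.

Suppose $\beta(p)>1$. Proposition 3.3, applied to $v$ with $\Phi(v)>\mathcal D_p(v)$, gives $Z\ge e^{-kN+cN}$. By Proposition 2.2, $\mathbb P[\mathcal H_p\le c'N^{1/k}]\le e^{-kN+cN/2}$ for small $c'$. Hence $\mathcal H_p\asymp N^{1/k}$.

Suppose $p_k<p<\infty$, and write $H=uN^{1/k}$. Since $\theta>1$, Proposition 2.2 gives the inequality in (2.6) for $u\le u_0$, where $u_0$ is a small constant. Since $\beta(p)<1$, Proposition 3.5 gives it for $u_0\le u\le2k$, by monotonicity in $u$ along a fine finite grid. Thus (2.6) holds with $H_N=N^{1/(k+1)}$, and it then holds for $p=\infty$ as well. By Lemma 2.6, $\mathcal H_p\asymp N^{1/(k+1)}$.

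Finally, let $k=2$ and let $s>0$ be small. Put density $1$ on $\{|t|+r\le s\}$, which has mass $2s^2$. Spread the remaining mass uniformly on $\{|t|+r\le s^3\}$. Then $\Phi(v)\ge2s^2$. Using $\Delta\le(|t|+r)+(|t'|+r')$, we find $\mathcal D_2(v)^2\le2s^4+O(s^6)$. So $\Phi(v)>\mathcal D_2(v)$ for small $s$. Since $\mathcal D_p(v)$ is continuous in $p$, we get $p_2>2$. ∎
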